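\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\title{On the conservativity of the\\ Hyper-Weak Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\MN}{\mathfrak{N}}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\Ind}{\mathsf{I}}
\newcommand{\Bnd}{\mathsf{B}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\WRT}{\mathsf{WRT}}
\newcommand{\HWRT}{\mathsf{HWRT}}
\newcommand{\EIndec}{\mathsf{Elem\mbox{-}Indec}}

\newcounter{statement}[section]
\renewcommand{\thestatement}{\thesection.\arabic{statement}}

\theoremstyle{plain}
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{lemma}[statement]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[statement]{Question}

\newenvironment{axiom}[1]{\begin{description}\item[{\boldmath#1} ---]\itshape}{\end{description}}

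\begin{document}

\maketitle

\begin{abstract}\noindent
  We give a short proof of the theorem of Corduan and Dorais that every
  countable model of $\RCA_0+\Ind\Sigma^0_2$ can be $\omega$-extended to
  satisfy the Hyper-Weak Ramsey Theorem for pairs while keeping
  $\Sigma^0_2$-induction. The proof uses finite binary strings and one
  application of induction in the ground model. We also shorten the
  proof of their bounds for the elementary indecomposability of
  $\omega^n$.
\end{abstract}

\section{Introduction}

When the ordinal $\omega^2$ is split into two pieces, one piece contains
a copy of $\omega^2$. In their study of this fact in reverse
mathematics, Corduan and Dorais~\cite{CD} isolated a consequence of
Ramsey's Theorem for pairs ($\RT^2_2$) in which the points of a
homogeneous set are replaced by consecutive intervals. They called it
the Hyper-Weak Ramsey Theorem.
\begin{axiom}{$\HWRT^2_2$}
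  Each coloring $c:\NN^2\to\set{0,1}$ has a \emph{solution}: an
  increasing $h:\NN\to\NN$ such that, for some $d<2$, the coloring $c$
  takes the value $d$ somewhere on
  \begin{equation*}
    [h(i),h(i+1))\times[h(j),h(j+1))
  \end{equation*}
  whenever $i<j$.
\end{axiom}
Their main theorem on this principle \cite[Theorem~3.1]{CD} says that
solutions can be added to any countable model of
$\RCA_0+\Ind\Sigma^0_2$ without losing $\Ind\Sigma^0_2$. Their proof
develops names and a forcing language for a functional version of
$\RCA_0$. It then forces over a second model, a
``$\Sigma^0_2$-envelope'' of the first, transfers names and
$\Sigma^0_2$ statements between two posets, and iterates the two models
in parallel.

One can also reach the conservation result through stronger principles.
Cholak, Jockusch, and Slaman~\cite{CJS} proved it for $\RT^2_2$ itself,
and Ikari and Yokoyama~\cite{IY} recently gave a simpler proof for
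$\RT^2_2$. Le~Hou\'erou, Levy Patey, and Mimouni~\cite{LPM} proved it
for the pigeonhole principle for $\Sigma^0_2$ sets. These arguments use
Mathias forcing, whose conditions have infinite reservoirs, together
with models of Weak K\"onig's Lemma.

In Section~\ref{S:Ext} we prove the theorem from scratch, with one model
and one set of finite strings. The point is that ``$\sigma$ is a
condition'' and ``$\sigma$ guarantees a given $\Sigma^0_2$ statement''
are both $\Sigma^0_2$ in the ground model. We can therefore take the
\emph{largest} number below a given bound for which some condition
guarantees the statement. This one step replaces the names, the
envelope, and the transfer results.

The ingredients have precedents. Lemmas~\ref{L:Gauge}
and~\ref{L:Density} are versions of Proposition~3.2 and Lemma~3.10
of~\cite{CD}. The second is also the argument behind Jockusch's
observation that every hyperimmune set is contained in a $1$-generic
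set; see \cite[Proposition~4.7]{HJKLS}. Preserving induction by an
extremal choice of condition is a familiar device, used for trees by
Harrington \cite[\S IX.2]{Simpson}, for Mathias forcing in~\cite{CJS},
and for Cohen forcing by Hirschfeldt, Shore, and Slaman~\cite{HSS}. Our
contribution is to see that it applies directly here, although the
conditions do not form a set of the model.

Section~\ref{S:Elem} is independent of the main proof. There an
extremal choice removes an auxiliary model from another argument
of~\cite{CD}, concerning the elementary indecomposability of $\omega^n$.

\paragraph{Conventions.}
We follow Simpson~\cite{Simpson} for second-order arithmetic and
H\'ajek--Pudl\'ak~\cite{HP} for induction and bounding. We write $\NN$
for the numbers of the model at hand and $\omega$ for the standard
numbers. An \emph{$\omega$-extension} of a model has the same numbers
and possibly more sets. A \emph{string} is a binary string coded in
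$\NN$, and $\sigma\subseteq\tau$ means that $\tau$ extends $\sigma$.
Formulas may have parameters. The base system of a formalized result is
shown in parentheses. Results of~\cite{CD} are numbered as in the arXiv
version.

We use two textbook facts, for $1\leq n<\omega$. First, under
$\Ind\Sigma^0_n$ every nonempty $\Sigma^0_n$-definable set has a least
element, and also a greatest element if it is bounded
\cite[\S I.2]{HP}. Second, if a structure satisfies the basic axioms and
$\Ind\Sigma^0_n$, then adding all its $\Delta^0_1$-definable sets gives a
model of $\RCA_0+\Ind\Sigma^0_n$. This is
\cite[Lemma~IX.1.8]{Simpson} and its proof, which translates
$\Sigma^0_1$ formulas about the new sets into $\Sigma^0_1$ formulas
about the old ones.

\section{The Extension Theorem}\label{S:Ext}

This section is devoted to the following theorem of Corduan and Dorais.

\begin{theorem}\label{T:Main}
  If $\MN$ is a countable model of $\RCA_0+\Ind\Sigma^0_2$, then some
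  $\omega$-extension of $\MN$ is a model of
  $\RCA_0+\Ind\Sigma^0_2+\HWRT^2_2$.
\end{theorem}

\noindent
A counterexample to a $\Pi^1_1$ sentence survives in every
$\omega$-extension, so the larger theory is $\Pi^1_1$-conservative over
the smaller one.

Call $f:\NN\to\NN$ a \emph{$d$-gauge} for a coloring $c$ if
\begin{equation*}
  (\forall u)(\exists^\infty y)(\exists x\in[u,f(u)))[c(x,y)=d].
\end{equation*}

\begin{lemma}[$\RCA_0$]\label{L:Gauge}
  A coloring with a $d$-gauge has a solution.
\end{lemma}

\begin{proof}
  Let $f$ be a $d$-gauge, and note that $f(u)>u$. Put $h(0)=0$. Let
  $h(j+1)$ be the least $v\geq f(h(j))$ such that $c$ takes the value
  $d$ on $[h(i),h(i+1))\times[h(j),v)$ for each $i<j$. Since
  $h(i+1)\geq f(h(i))$, all large $v$ work for any one $i$, and
  $\Bnd\Sigma^0_1$ gives a $v$ that works for all $i<j$. Thus $h$ is
  total by $\Ind\Sigma^0_1$, and it is a solution.
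\end{proof}

\subsection{Finite Conditions}

Fix a countable model $\MN$ of $\RCA_0+\Ind\Sigma^0_2$ and a coloring
$c:\NN^2\to\set{0,1}$ in $\MN$ that has no $1$-gauge in $\MN$. We will
add a $0$-gauge. A string $\sigma$ is a \emph{condition} if
\begin{equation*}
  (\forall^\infty y)(\forall x<|\sigma|)[\sigma(x)=1\rightarrow c(x,y)=0].
\end{equation*}
This is a $\Sigma^0_2$ property. It holds of the empty string and is
preserved by appending zeros.

\begin{lemma}\label{L:Density}
  Let $W$ be a set of strings that is $\Sigma^0_1$-definable over $\MN$.
  Every condition extends to a condition $\tau$ such that either
  $\tau\in W$ or no string extending $\tau$ is in $W$.
\end{lemma}

\begin{proof}
  Suppose this fails for the condition $\sigma$. Then each $\sigma0^u$
  has an extension in $W$. The first one found, $\tau_u$, is not a
  condition, so for infinitely many $y$ there is an $x$ with
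  $\tau_u(x)=1$ and $c(x,y)=1$. Since $\sigma0^u$ is a condition, such
  an $x$ lies in $[u,|\tau_u|)$ once $y$ is large. Hence
  $u\mapsto|\tau_u|$ is a $1$-gauge in $\MN$, a contradiction.
\end{proof}

A set of conditions is \emph{dense} if every condition has an extension
in it. Only countably many sets are definable over $\MN$, so we can
choose conditions
\begin{equation*}
  \sigma_0\subseteq\sigma_1\subseteq\cdots\subseteq\sigma_s\subseteq\cdots
  \qquad(s<\omega)
\end{equation*}
meeting every definable dense set. Let $G$ be the set of all $x$ such
that $\sigma_s(x)=1$ for some $s$. Applying Lemma~\ref{L:Density} to the
set of strings with a $1$ beyond a given position, we see that $G$ is
unbounded in $\NN$. In particular, the lengths $|\sigma_s|$ are
unbounded.

\subsection{Preserving Induction}

\begin{proposition}\label{P:Ind}
  Induction holds for every $\Sigma^0_2$ formula with parameters from
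  $\MN$ and the additional parameter $G$.
\end{proposition}

\begin{proof}
  Let $\phi(x)$ be $(\exists y)(\forall z)\theta(x,y,z,G)$ with $\theta$
  bounded. There is a term $t(x,y,z)$ bounding all the numbers whose
  membership in $G$ is tested by $\theta$. Let $W_{x,y}$ be the set of
  strings $\rho$ such that
  \begin{equation*}
    (\exists z<|\rho|)[t(x,y,z)<|\rho|\land\lnot\theta(x,y,z,\rho)],
  \end{equation*}
  where $\rho$ is read as a characteristic function. These sets are
  uniformly $\Delta^0_1$ over $\MN$ and closed under extension, and
  $(\forall z)\theta(x,y,z,G)$ holds exactly when no $\sigma_s$ is in
  $W_{x,y}$. By Lemma~\ref{L:Density}, this happens exactly when some
  $\sigma_s$ has no extension in $W_{x,y}$.

  Say that $\sigma$ \emph{secures} $x$ if, for some $y$, no string
  extending $\sigma$ is in $W_{x,y}$. This relation is $\Sigma^0_2$ over
  $\MN$ and persists when $\sigma$ is extended. We have just shown that
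  \begin{equation}\label{E:Truth}
    \phi(x)\quad\Longleftrightarrow\quad
    \text{some $\sigma_s$ secures $x$.}
  \end{equation}

  Now assume $\phi(0)$ and $(\forall x)[\phi(x)\rightarrow\phi(x+1)]$,
  and fix $a\in\NN$. The set
  \begin{equation*}
    E(\sigma)=\set{x\leq a:\text{some condition extending $\sigma$ secures $x$}}
  \end{equation*}
  is $\Sigma^0_2$ over $\MN$, so it is empty or has a greatest element.
  It can only shrink when $\sigma$ is extended. Therefore the conditions
  $\tau$ such that $E(\tau)$ is empty or $\tau$ secures $\max E(\tau)$
  are dense: given $\sigma$ with $E(\sigma)$ nonempty, extend it to a
  condition securing $\max E(\sigma)$.

  Take $\sigma_s$ in this dense set. By~\eqref{E:Truth} and persistence,
  $E(\sigma_s)$ contains every $x\leq a$ satisfying $\phi$; in
  particular it contains $0$. So $\sigma_s$ secures
  $m=\max E(\sigma_s)$, and $\phi(m)$ holds. Then $\phi(m+1)$ holds too,
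  and maximality leaves only $m=a$. Hence $\phi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
  Let $c$ be a coloring in $\MN$. If it has a $1$-gauge in $\MN$, it has
  a solution there by Lemma~\ref{L:Gauge}. Otherwise, build $G$ as above
  and let $\MN[G]$ consist of the sets that are $\Delta^0_1$-definable
  from $G$ and parameters in $\MN$. By Proposition~\ref{P:Ind}, this is
  a countable model of $\RCA_0+\Ind\Sigma^0_2$. Each $x\in G$ has
  $c(x,y)=0$ for all large $y$, so
  \begin{equation*}
    f(u)=1+\min\set{x\in G:x\geq u}
  \end{equation*}
  is a $0$-gauge, and $c$ has a solution in $\MN[G]$.

  Repeat this step $\omega$ times, so that every coloring that appears
  is eventually treated. The union of the resulting chain satisfies
  $\RCA_0+\Ind\Sigma^0_2$, since each axiom instance has finitely many
  parameters. It satisfies $\HWRT^2_2$ because being a solution is an
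  arithmetical property.
\end{proof}

\subsection{Two By-products}

The proof of the theorem is complete. The same construction also
preserves whatever further induction the ground model has.

\begin{proposition}[$2\leq n<\omega$]
  If $\MN$ satisfies $\Ind\Sigma^0_n$, then so does the extension built
  for Theorem~\ref{T:Main}.
\end{proposition}

\begin{proof}
  The last two paragraphs of the proof of Proposition~\ref{P:Ind} apply
  to any $\Sigma^0_n$ formula that has a persistent $\Sigma^0_n$
  relation of securing satisfying~\eqref{E:Truth}. We have defined one
  for $n=2$, and tuples of free variables make no difference. Given one
  for $\psi(\bar x,y)$, say that $\sigma$ secures $\bar x$ for
  $(\exists y)\lnot\psi(\bar x,y)$ if, for some $y$, no condition
  extending $\sigma$ secures $(\bar x,y)$ for $\psi$. This is persistent
  and one level higher. It satisfies~\eqref{E:Truth} because, for each
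  $(\bar x,y)$, the conditions that secure it or extend to no condition
  securing it are dense.
\end{proof}

For completeness, we also recover the separation of $\HWRT^2_2$ from the
Weak Ramsey Theorem, by the argument of \cite[\S3.3]{CD}. That principle,
$\WRT^2_2$, asks for a color $d$ and an infinite set $H$ with
$(\forall x\in H)(\exists^\infty y)[c(x,y)=d]$. Such an $H$ yields a
$d$-gauge, so $\WRT^2_2$ implies $\HWRT^2_2$.

\begin{proposition}
  Some $\omega$-model of $\RCA_0+\HWRT^2_2$ contains only low sets, and
  $\WRT^2_2$ fails in it.
\end{proposition}

\begin{proof}
  Suppose $c\leq_T X$ has no $X$-computable $1$-gauge. The conditions
  are c.e.\ in $X'$, and for $W$ c.e.\ in $X$ the alternatives of
  Lemma~\ref{L:Density} are uniformly decidable in $X'$. So $X'$ can
  meet these dense sets in turn. The resulting $G\leq_T X'$ is
  $1$-generic relative to $X$, whence $(G\oplus X)'\leq_T X'$, and $G$
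  computes a $0$-gauge. Iterating from $X=\emptyset$ gives the model.
  Downey, Hirschfeldt, Lempp, and Solomon~\cite{DHLS} constructed a
  $\Delta^0_2$ set such that neither it nor its complement has an
  infinite low subset. A computable approximation to this set is a
  counterexample to $\WRT^2_2$ in the model.
\end{proof}

\section{Elementary Indecomposability}\label{S:Elem}

Corduan and Dorais also considered the following form of the
indecomposability of $\omega^n$.
\begin{axiom}{$\EIndec^n$}
  Whenever $c:\NN^n\to\set{0,\dots,k-1}$, some $d<k$ satisfies
  \begin{equation*}
    (\exists^\infty x_1)\cdots(\exists^\infty x_n)[c(x_1,\dots,x_n)=d].
  \end{equation*}
\end{axiom}
They placed it in the induction hierarchy \cite[Theorem~2.2]{CD}.

\begin{theorem}[$\RCA_0$; $1\leq n<\omega$]\label{T:Elem}
  $\Ind\Sigma^0_{n+1}$ implies $\EIndec^n$, and $\EIndec^n$ implies
  $\Bnd\Pi^0_n$.
\end{theorem}

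\noindent
Their proof of the first implication applies the cohesive set theorem of
Jockusch and Stephan~\cite{JS} repeatedly, in the model of
$\Delta^0_{n+1}$-definable sets. It is enough to alternate the
quantifiers and take a least color.

\begin{proof}[Proof of the first implication]
  Let $Q$ be the alternating prefix
  $(\forall^\infty x_1)(\exists^\infty x_2)(\forall^\infty x_3)\cdots$
  of length $n$, and let $Q^*$ be its dual. Adjacent like quantifiers
  merge, so $Q[c(\bar x)\leq d]$ is $\Sigma^0_{n+1}$. It holds for
  $d=k-1$; take the least $d$ for which it holds. Then
  $Q[c(\bar x)<d]$ fails, which is to say that $Q^*[c(\bar x)\geq d]$
  holds. Now $(\forall^\infty x)\alpha$ and $(\exists^\infty x)\beta$
  together imply $(\exists^\infty x)(\alpha\land\beta)$. Applying this
  at each of the $n$ places gives
  $(\exists^\infty x_1)\cdots(\exists^\infty x_n)[c(\bar x)=d]$.
\end{proof}

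For the second implication we adapt Hirst's argument for
$n=1$~\cite{Hirst}. The next lemma takes the place of \v{S}vejdar's
limit lemma~\cite{Svejdar}, which is used in~\cite{CD}. If $\chi$ has
$m$ alternating quantifiers in front of a bounded formula, let
$\chi^{\bar z}$ be the result of bounding the $j$-th quantifier by
$z_j$ for each $j$.

\begin{lemma}[$\RCA_0+\Ind\Sigma^0_m$; $m<\omega$]\label{L:Trunc}
  For such a formula $\chi$ and any $b$,
  \begin{equation*}
    (\forall^\infty z_1)\cdots(\forall^\infty z_m)(\forall\bar v\leq b)
    [\chi(\bar v)\leftrightarrow\chi^{\bar z}(\bar v)].
  \end{equation*}
\end{lemma}

\begin{proof}
  Use external induction on $m$, the case $m=0$ being trivial. Negating
  if necessary, write $\chi$ as $(\exists u)\chi_1(u,\bar v)$. Strong
  $\Sigma^0_m$-collection, which follows from $\Ind\Sigma^0_m$
  \cite[\S I.2(b)]{HP}, says that for all large $z_1$, each
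  $\bar v\leq b$ satisfying $\chi$ has a witness $u\leq z_1$. For each
  such $z_1$, apply the induction hypothesis to $\chi_1$ and
  $\max(b,z_1)$.
\end{proof}

\begin{proof}[Proof of the second implication]
  For $n>1$, a dummy variable shows that $\EIndec^n$ implies
  $\EIndec^{n-1}$. By external induction we may therefore assume
  $\Bnd\Pi^0_{n-1}$, and with it $\Ind\Sigma^0_{n-1}$; for $n=1$ these
  hold in $\RCA_0$.

  Suppose $k>0$ and $(\forall i<k)(\exists y)(\forall u)\chi(i,y,u)$,
  where $\chi$ is $\Sigma^0_{n-1}$. Let $w_i(x,\bar z)$ be the least
  $y<x$ with $(\forall u\leq x)\chi^{\bar z}(i,y,u)$, or $x$ if there is
  none. Let $c(x,\bar z)$ be the least $i<k$ maximizing
  $w_i(x,\bar z)$. Take $d$ from $\EIndec^n$, and take $b$ with
  $(\forall u)\chi(d,b,u)$.

  By Lemma~\ref{L:Trunc}, for infinitely many $x>\max(b,k)$ there is a
  $\bar z$ such that $c(x,\bar z)=d$ and $\chi^{\bar z}$ agrees with
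  $\chi$ on all arguments up to $x$. Then
  $w_i(x,\bar z)\leq w_d(x,\bar z)\leq b<x$ for every $i<k$, so
  \begin{equation*}
    (\forall i<k)(\exists y\leq b)(\forall u\leq x)\chi(i,y,u).
  \end{equation*}
  Since $x$ can be arbitrarily large, $\Bnd\Pi^0_{n-1}$ gives
  $(\forall i<k)(\exists y\leq b)(\forall u)\chi(i,y,u)$.
\end{proof}

\section{Conclusions and Questions}

The proof of Theorem~\ref{T:Main} uses each of its two hypotheses on the
ground model and the coloring once. The absence of a $1$-gauge gives
Lemma~\ref{L:Density}, and $\Ind\Sigma^0_2$ gives the greatest element
of $E(\sigma)$. Everything else that takes place in the ground model
needs only $\RCA_0$. Since $\HWRT^2_2$ implies $\Bnd\Pi^0_1$
\cite[Corollary~3.5]{CD}, some assumption beyond $\RCA_0$ is necessary,
but bounding alone does not supply that greatest element.

\begin{question}
  Is there a comparably short argument with finite conditions showing
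  that $\HWRT^2_2$ is $\Pi^1_1$-conservative over
  $\RCA_0+\Bnd\Pi^0_1$?
\end{question}

\end{document}
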